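# Rational Turán exponents by linear algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

Bukh and Conlon proved that for every rational $r\in[1,2]$ there is a finite family of graphs $\mathcal H$ with $\mathrm{ex}(n,\mathcal H)=\Theta(n^r)$. We give a short, self-contained proof that uses neither algebraic geometry nor probability. The lower bound follows from Cramer's rule and the fact that a nonzero polynomial cannot vanish on a large grid.

## 1. Introduction

For a family of graphs $\mathcal H$, let $\mathrm{ex}(n,\mathcal H)$ be the largest number of edges in an $n$-vertex graph containing no member of $\mathcal H$.

**Theorem 1** (Bukh–Conlon [5]). *For every rational $r\in[1,2]$ there is a finite family of graphs $\mathcal H$ with $\mathrm{ex}(n,\mathcal H)=\Theta(n^r)$.*

### Previous work

The difficulty lies in the lower bound. The proof in [5] uses the random algebraic method of Bukh [3] and Conlon [8]. It first bounds a high moment of the number of copies of a rooted tree in a random polynomial graph. It then decomposes a variety into absolutely irreducible pieces and applies the Lang–Weil bound, to show that this number is either bounded or very large. Finally it deletes the bad roots.

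In 2026 it was proved that $\mathcal H$ can be a single graph. The proof was found by GPT-6 Astra and verified in Lean [1]. Its exposition by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan [9] proves a new upper bound and quotes the Bukh–Conlon lower bound, in the general form recorded by Kang, Kim and Liu [10]. The hypergraph extension of Liu and Dai [12] proves its lower bound using the theorems of Lang–Weil, Bézout and Heintz. For complete bipartite graphs and related hypergraphs there are other constructions [2, 4, 7, 11], which also use algebraic geometry or commutative algebra.

### What is new

The contribution is the proof of the lower bound in Section 3. We colour a complete graph by a polynomial map. We show that the coefficients of the map, together with a few coordinates taken from monochromatic copies with common roots, satisfy **one fixed polynomial equation**. This bounds the number of copies for all roots and all colours at once.

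| Step in [5] | Replacement here |
|---|---|
| Dimension theory, irreducible decomposition, Lang–Weil | Counting monomials; a nonzero polynomial cannot vanish on a large grid |
| Moment estimate and Markov's inequality | Cramer's rule |
| Expected edge count and deletion | Taking the largest colour class |
| Recursive definition of the trees and a case analysis | Comparing lengths of intervals |

We use no outside results beyond basic algebra and the existence of fields of order $2^m$.

### Credit

The form of the forbidden families, the use of polynomials on $\mathbb F_q^b\times\mathbb F_q^b$, inequality (2) and the upper bound all come from [5]. Choosing a generic polynomial by counting parameters goes back, in this subject, to Blagojević, Bukh and Karasev [2]. Deducing a uniform bound from an equation satisfied by all $s$-tuples of solutions is in the spirit of Caporaso, Harris and Mazur [6]. Verbeken [13, Lemma B.1] makes a related use of a polynomial over $\mathbb F_2$ to bound fibres.

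I have not examined the Lean proof reported in [1]. My unverified understanding is that it obtains its lower bound from generic coefficients, transcendence degree and compactness. I therefore claim no priority for the mere avoidance of Lang–Weil. The argument below needs no transcendence bases or compactness.

### The statement we prove

A *rooted graph* $(T,R)$ is a graph $T$ with a set of *roots* $R\subsetneq V(T)$. A *copy* of $T$ in a graph $G$ is an injective map $V(T)\to V(G)$ that sends edges to edges.

Let $\mathcal T^p$ be the family of all unions of $p$ distinct copies of $T$ that agree on $R$. The copies may overlap outside $R$. The members of $\mathcal T^p$ have at most $p\,v(T)$ vertices, so the family is finite. A graph $G$ is $\mathcal T^p$-free exactly when every map $R\to V(G)$ extends to fewer than $p$ copies of $T$.

**Theorem 2.** *Let $a,b$ be positive integers, and let $(T,R)$ be a rooted graph such that*

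$$\text{every } S\subseteq V(T)\setminus R \text{ is incident with at least } \tfrac ba|S| \text{ edges.}\tag{1}$$

*Then there is an integer $p$ such that, for every $n$, the edges of $K_n$ can be coloured with at most $2^an^{a/b}$ colours so that every colour class is $\mathcal T^p$-free.*

We deduce Theorem 1 from this in Section 4.

## 2. Three facts about polynomials

All three facts are classical. Degree means total degree.

**Fact A.** *Let $F$ be a field and let $z_1,\dots,z_e\in F^m$ be distinct. Any prescribed values at these points are taken by some polynomial of degree less than $e$.*

*Proof.* For each $j\ne i$, choose an affine function equal to $1$ at $z_i$ and $0$ at $z_j$. The product over $j$ is $1$ at $z_i$ and $0$ at all the other points. Take a linear combination of these products. ∎

**Fact B.** *Let $F$ be a field and $A\subseteq F$. If a nonzero polynomial in $m$ variables of degree at most $D$ vanishes on $A^m$, then $|A|\le D$.*

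*Proof.* Suppose $|A|>D$, and expand the polynomial in powers of the last variable. By induction on $m$, we can give the other variables values in $A$ so that some coefficient is nonzero. The resulting polynomial in one variable has at most $D$ zeros, so it does not vanish on all of $A$. ∎

**Fact C.** *Let $g_0,\dots,g_N$ be polynomials over $\mathbb F_2$ in fewer than $N$ variables. There is a nonzero $P\in\mathbb F_2[Z_1,\dots,Z_N]$ such that*

$$P\left(\frac{g_1(\xi)}{g_0(\xi)},\dots,\frac{g_N(\xi)}{g_0(\xi)}\right)=0$$

*for every point $\xi$ with $g_0(\xi)\neq0$, over every field containing $\mathbb F_2$.*

*Proof.* Let $k$ bound the degrees of the $g_i$. The homogeneous polynomials $Q\in\mathbb F_2[Z_0,\dots,Z_N]$ of degree $L$ form a space of dimension $\binom{L+N}{N}\ge L^N/N!$. The linear map $Q\mapsto Q(g_0,\dots,g_N)$ sends them to polynomials of degree at most $kL$, which form a space of dimension at most $(kL+1)^{N-1}$. For large $L$, the kernel therefore contains some $Q\ne0$. Since $Q$ is homogeneous, $P=Q(1,Z_1,\dots,Z_N)$ is nonzero and has the required property. ∎

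## 3. Proof of Theorem 2

Put

$$s=b|R|+a+1,\qquad d=s\,e(T),\qquad M=a\binom{2b+d}{d}.$$

Let $q$ be a power of $2$ and let $F=\mathbb F_q$. A polynomial map $F^b\times F^b\to F^a$ whose $a$ components have degree at most $d$ is given by $M$ coefficients. Write $f_c$ for the map with coefficient vector $c\in F^M$.

Fix any linear order $\prec$ on $F^b$. Colour the complete graph on $F^b$ by giving the edge $uv$, where $u\prec v$, the colour $f_c(u,v)\in F^a$. Let $G_{c,y}$ be the graph formed by the edges of colour $y$.

Call $(c,t)\in F^M\times F^s$ *special* if there are a colour $y$ and copies $\varphi_1,\dots,\varphi_s$ of $T$ in $G_{c,y}$, not necessarily distinct, such that

- the copies agree on $R$, and
- each $t_i$ is one of the $b$ coordinates of some vertex in the image of $\varphi_i$.

**Claim.** *There is a nonzero polynomial $P$ over $\mathbb F_2$ in $M+s$ variables, not depending on $q$, that vanishes at every special $(c,t)$.*

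*Proof.* We show that a special pair can be recovered from fewer than $M+s$ field elements. Each vertex will cost $b$ elements and each edge will save $a$.

Let $(c,t)$ be special, and let $H$ be the union of its $s$ copies. Suppose $H$ has vertices $x_1\prec\dots\prec x_h$ and $e$ edges, so that $e\le d$. Build $H$ by starting with the root vertices and adding the copies one at a time. If a copy brings $k$ new vertices, then all its edges at those vertices are new, and by (1) there are at least $bk/a$ of them. Hence

$$ae\ge b\,(h-|R|).\tag{2}$$

Every edge of $H$ has colour $y$, so

$$f_c(x_i,x_j)=y\qquad\text{whenever } i<j \text{ and } x_ix_j\in E(H).\tag{3}$$

Regard (3) as a system of $ae$ linear equations in the $M$ entries of $c$. Each entry of its matrix is zero or a monomial in the coordinates of $x=(x_1,\dots,x_h)$. The $e$ points $(x_i,x_j)\in F^{2b}$ are distinct. By Fact A, applied to each component of $f_c$, the system is solvable for every right-hand side. So its matrix has rank $ae$.

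Choose $ae$ columns that form an invertible matrix. Let $c'$ consist of the $M-ae$ entries of $c$ belonging to the other columns, and put $\xi=(c',x,y)$. By (2), the number of entries of $\xi$ is

$$(M-ae)+bh+a\ \le\ M+b|R|+a\ <\ M+s.$$

Let $g_0$ be the determinant of the chosen columns, viewed as a polynomial over $\mathbb F_2$ in the entries of $\xi$. Thus $g_0(\xi)\ne0$. By Cramer's rule, each entry of $c$ outside $c'$ equals $g(\xi)/g_0(\xi)$ for a polynomial $g$ over $\mathbb F_2$. Each entry of $c'$ and of $t$ is itself an entry of $\xi$, so it also has this form. Therefore

$$(c,t)=\left(\frac{g_1(\xi)}{g_0(\xi)},\dots,\frac{g_{M+s}(\xi)}{g_0(\xi)}\right).$$

The polynomials $g_0,\dots,g_{M+s}$ are determined by three pieces of data:

- the graph $H$, viewed as a graph on $\{1,\dots,h\}$;
- the set of chosen columns;
- for each $i$, a position in $x$ at which $t_i$ occurs.

Since $h\le s\,v(T)$, these data range over a finite set that does not depend on $q$. Apply Fact C with $N=M+s$ to each possibility, and let $P$ be the product of the resulting polynomials. ∎

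Let $D=\deg P$ and $p=D^{b\,v(T)}+1$. Neither depends on $q$. We show that, for some $c$, every $G_{c,y}$ is $\mathcal T^p$-free.

If $q\le D$, there are fewer than $p$ maps $V(T)\to F^b$, so any $c$ works. If $q>D$, then by Fact B the polynomial $P$ does not vanish on all of $F^{M+s}$. So we can fix $c\in F^M$ such that $P(c,\cdot)$ is a nonzero polynomial in $s$ variables.

Take any colour $y$ and any map $w\colon R\to F^b$. Let $A\subseteq F$ be the set of all coordinates of all vertices of all copies of $T$ in $G_{c,y}$ that extend $w$. For every $t\in A^s$ the pair $(c,t)$ is special, since we may take $\varphi_i$ to be a copy in which $t_i$ occurs. Hence $P(c,\cdot)$ vanishes on $A^s$, and Fact B gives

$$|A|\le D.$$

Every copy extending $w$ maps $V(T)$ into $A^b$, so there are at most $D^{b\,v(T)}<p$ such copies. Thus $G_{c,y}$ is $\mathcal T^p$-free.

Finally, given $n$, let $q$ be the power of $2$ with $n^{1/b}<q\le 2n^{1/b}$, and restrict the colouring to any $n$ points of $F^b$. It uses at most $q^a\le2^an^{a/b}$ colours. ∎

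## 4. Proof of Theorem 1

For $r=1$, forbid the path with two edges. For $r=2$, forbid the triangle. Otherwise write $r=2-a/b$ with $a,b$ coprime and $0<a<b$.

**The tree.** Divide $[0,b]$ into equal open intervals in two ways:

$$I_i=\left(\frac{(i-1)b}a,\frac{ib}a\right)\quad(1\le i\le a),\qquad J_j=(j-1,j)\quad(1\le j\le b).$$

The points $ib/a$ with $0<i<a$ are not integers and are more than $1$ apart, so they lie in $a-1$ different intervals $J_j$. Take non-root vertices $v_1,\dots,v_a$, and create one edge for each $J_j$:

- If $J_j$ contains the point $ib/a$, join $v_i$ to $v_{i+1}$.
- Otherwise $J_j$ lies inside a single $I_i$. Join $v_i$ to a new root.

The result $T$ is the path $v_1\cdots v_a$ with pendant roots. It is a tree with $b$ edges and $|R|=b-a+1$.

The edge of $J_j$ is incident with $v_i$ exactly when $J_j$ meets $I_i$. For $S\subseteq\{v_1,\dots,v_a\}$, the union of the corresponding $I_i$ has length $b|S|/a$, so it meets at least $b|S|/a$ of the unit intervals $J_j$. This proves (1). Take $p$ from Theorem 2, and let $\mathcal H=\mathcal T^p$.

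**Lower bound.** The largest colour class in Theorem 2 shows that

$$\mathrm{ex}(n,\mathcal H)\ \ge\ \frac{\binom n2}{2^an^{a/b}}\ =\ \Omega(n^r).$$

**Upper bound.** Let $G$ be $\mathcal H$-free with $n$ vertices and $\delta n$ edges. We may assume $\delta>b$. Repeatedly delete vertices of degree less than $\delta$. This removes fewer than $\delta n$ edges, so it leaves a subgraph with $m\ge1$ vertices and minimum degree at least $\delta$.

Embed $T$ in this subgraph one vertex at a time, each vertex after the first having exactly one earlier neighbour. This gives at least $m(\delta-b)^b$ copies. There are at most $m^{b-a+1}$ placements of the roots, and each extends to fewer than $p$ copies. Hence

$$(\delta-b)^b\le p\,m^{b-a}\le p\,n^{b-a},$$

and so $e(G)=\delta n\le p^{1/b}n^{2-a/b}+bn=O(n^r)$. ∎

## 5. Remarks

**The general lower bound.** Theorem 2 does not require $T$ to be a tree. The union of $p$ copies that are disjoint outside $R$ belongs to $\mathcal T^p$. So Theorem 2 contains the lower bound for all balanced rooted trees in [5], and the version for balanced rooted graphs used in the single-graph theorem [9, Lemma 2.1].

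For a star with $b$ rooted leaves and $a=1$, it gives $\mathrm{ex}(n,K_{b,p})=\Omega(n^{2-1/b})$ for large $p$, a result first proved in [11]. Our $p$ is very large and does not compete with the thresholds in [4, 11].

**Explicit coefficients.** The proof needs only that $P(c,\cdot)$ is a nonzero polynomial. Suppose $q=2^m$ with $m\ge(D+1)^M$, and write $F=\mathbb F_2(\theta)$. Then we may take

$$c_i=\theta^{(D+1)^{i-1}}\qquad(1\le i\le M).$$

To see this, expand $P$ in its last $s$ variables and choose a nonzero coefficient $Q\in\mathbb F_2[Z_1,\dots,Z_M]$. The substitution $Z_i=X^{(D+1)^{i-1}}$ sends distinct monomials of $Q$ to distinct powers of $X$, all with exponent less than $m$. Since $\theta$ has degree $m$ over $\mathbb F_2$, it follows that $Q(c)\ne0$.
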